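# A short ultraproduct proof of Li's theorem on the space of ergodic actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanfeng Li proved that the ergodic actions of a co-amenable compact quantum group form a compact Hausdorff space, whose topology is characterized by continuous fields and multiplicities. He also proved a version for arbitrary compact quantum groups. We derive both theorems from two short lemmas on ultraproducts. The proof needs no structure constants, universal C\*-algebras or reduced completions. It identifies all limits explicitly, and it shows that continuous fields determine the topology even without co-amenability.

## 1. The theorem

Let $G$ be a compact quantum group with C\*-algebra $A$, comultiplication $\Phi$ and Haar state $h$. Let $\widehat G$ be the set of classes of its irreducible unitary representations. Tensor products of C\*-algebras are spatial. Nothing is assumed separable.

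A *coaction* on a C\*-algebra $B$ is a \*-homomorphism $\sigma:B\to B\otimes A$ with $(\sigma\otimes\mathrm{id})\sigma=(\mathrm{id}\otimes\Phi)\sigma$. It need not be injective. It is an *action* if $B$ is nonzero and unital, $\sigma$ is unital, and $\sigma(B)(1\otimes A)$ has dense span in $B\otimes A$. An action is *ergodic* if its only invariant elements, those with $\sigma(b)=b\otimes1$, are the scalars.

An action $B$ has multiplicities $m_\gamma(B)$, for $\gamma\in\widehat G$, and a dense \*-subalgebra $\mathcal B$ of regular elements. Both are recalled in Section 2. Write $B\sim C$ if there is an equivariant \*-isomorphism $\mathcal B\to\mathcal C$. As in [Li, Remark 3.7 and Notation 4.1], $\mathrm{EA}(G)$ denotes the set of isomorphism classes of ergodic actions, and $\mathrm{EA}^\sim(G)$ the set of their $\sim$-classes $[B]$.

A *field of ergodic actions* over a locally compact Hausdorff space $T$ consists of ergodic actions $(B_t,\sigma_t)_{t\in T}$ and a C\*-algebra $B\subseteq\prod_tB_t$ of bounded sections vanishing at infinity, such that:

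- each evaluation $B\to B_t$ is onto;
- $B$ contains the section $f1$ for every $f\in C_0(T)$;
- $\sigma=(\sigma_t)_t$ maps $B$ into $B\otimes A$.

Here $B\otimes A\subseteq\prod_t(B_t\otimes A)$, because the tensor product is spatial. The map $\sigma$ is a coaction on $B$, as can be checked fibrewise. The field is *continuous* if the functions $t\mapsto\|b(t)\|$, for $b\in B$, are all continuous. It is *semi-continuous* if they are all upper semi-continuous or all lower semi-continuous. These are the definitions of [Li, Section 5].

**Theorem.** *Let $G$ be any compact quantum group. There is a compact Hausdorff topology on $X=\mathrm{EA}^\sim(G)$ with the following properties.*

**(a)** *For every semi-continuous field of ergodic actions over $T$ and every $t\in T$, the map $s\mapsto[B_s]$ is continuous at $t$ if and only if $s\mapsto m_\gamma(B_s)$ is continuous at $t$ for every $\gamma\in\widehat G$.*

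**(b)** *It is the only Hausdorff topology on $X$ that makes $s\mapsto[B_s]$ continuous for every continuous field with continuous multiplicities over a compact Hausdorff space.*

**(c)** *For every family $(D_i)_{i\in I}$ of ergodic actions and every ultrafilter $p$ on $I$, one has $\lim_p[D_i]=[D_p]$, where $D_p$ is the ultraproduct defined in Section 3.*

*Moreover:*

**(d)** *If $G$ is co-amenable, then $\sim$-equivalent ergodic actions are isomorphic, so $X=\mathrm{EA}(G)$.*

### Previous results

Compact topologies on special classes of ergodic actions come from the classifications of Olesen, Pedersen and Takesaki [OPT], for faithful actions of compact abelian groups, and of Landstad [La] and Wassermann [Wa], for full multiplicity actions of compact groups.

The general result is due to Li. Parts (a), (b) and (d) contain his main theorem [Li, Theorem 1.1]. Parts (a) and (b) contain its extension to arbitrary $G$ [Li, Theorem 1.3]. His proof, the only earlier one I know, occupies Sections 3–5 of [Li] and has five stages.

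1. Construct the full and reduced completions of an action.
2. Encode actions by structure constants, characterize these by polynomial equations, reconstruct an action from each solution, and prove that the solution space $\mathcal P$ is compact.
3. Analyse a partial action of a product of unitary groups on $\mathcal P$, to show that the quotient map is open and the quotient is Hausdorff.
4. Construct an upper semi-continuous field over $\mathcal P$ by generators and relations, and a lower semi-continuous one by reduction.
5. Construct local orthonormal frames in an arbitrary field and compare their structure constants.

### What is new

The main contribution is the proof. Lemma 3 below replaces stages 2 and 4, Lemma 4 replaces stages 3 and 5, and one norm formula replaces stage 1. The space $X$ is obtained as a quotient of the Stone–Čech compactification of its own underlying set, so compactness is automatic.

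The statement also gains two things. One is the limit formula (c). The other is (b) for non-co-amenable $G$, where Li's uniqueness statement [Li, Corollary 5.16] tests against all upper, or all lower, semi-continuous fields.

The inputs about quantum groups are Peter–Weyl theory, the usual characterization of co-amenability, and two standard lemmas of Podleś and Boca. Li uses all of these too. The two lemmas are proved in the appendix, and no result of [Li] is assumed.

Several ideas come from elsewhere. Sequence algebras and ultraproducts of quantum group actions appear in [BSV, GKL]. Describing compact Hausdorff spaces by their ultrafilter limits goes back to Manes [M]. Hamad [H] describes bundles by maps from fibres into ultraproducts. The Hilbert spaces of rows used below are standard; see [PR, DC].

## 2. Standard facts

Fix a unitary representation $u^\gamma\in M_{d_\gamma}(A)$ in each class $\gamma\in\widehat G$. We use the following parts of Woronowicz's Peter–Weyl theory [Wo].

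**(W1)** The entries $u^\gamma_{jk}$ form a basis of a dense \*-subalgebra $\mathcal A\subseteq A$. The tensor product of two of the $u^\gamma$ is similar, by an invertible scalar matrix, to a finite direct sum of such representations. The conjugate $\overline{u^\gamma}=((u^\gamma_{jk})^*)_{jk}$ is similar in the same sense to some $u^{\bar\gamma}$.

**(W2)** The coordinate functionals $\rho^\gamma_{jk}$ of this basis extend boundedly to $A$. They span the same space as the functionals $h(\,\cdot\,a)$, for $a\in\mathcal A$. This follows from the orthogonality relations.

Let $B$ carry a coaction $\sigma$. A *$\gamma$-row* is a row vector $x=(x_1,\dots,x_{d_\gamma})$ over $B$ such that
$$\sigma(x_k)=\sum_jx_j\otimes u^\gamma_{jk}\qquad\text{for all }k.$$
Let $V_\gamma(B)$ be the space of $\gamma$-rows, with the norm $\|x\|=\|xx^*\|^{1/2}$. The *multiplicity* is $m_\gamma(B)=\dim V_\gamma(B)$. For the trivial representation, the rows are the invariant elements. The word "row" will mean a $\gamma$-row for some $\gamma$.

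The *regular algebra* $\mathcal B$ is the span of the entries of all rows. It is a \*-algebra. Indeed, for rows $x$ and $y$, (W1) turns $(x_jy_k)_{jk}$ and $(x_j^*)_j$ into concatenations of rows by invertible scalar matrices. These matrices depend only on the representations involved.

**Lemma 1** (Podleś [P]). *For every coaction there are linear maps $P_{\gamma j}:B\to V_\gamma(B)$, for $1\le j\le d_\gamma$, such that*
$$P_{\gamma j}(x_k)=\delta_{\gamma\lambda}\,\delta_{jk}\,x\qquad(x\in V_\lambda(B)).$$
*They commute with equivariant \*-homomorphisms, both of C\*-algebras and of regular algebras. A unital coaction on a nonzero unital $B$ is an action if and only if $\mathcal B$ is dense in $B$.*

We will use two consequences.

**(R1)** *Rows lift along equivariant surjective \*-homomorphisms.* If $x$ is a $\gamma$-row and $\pi(b)=x_1$, then $\pi(P_{\gamma1}b)=x$.

**(R2)** *The kernel of an equivariant \*-homomorphism $\phi:\mathcal B\to\mathcal C$ is spanned by the entries of the rows that $\phi$ kills.* Indeed, each $b\in\mathcal B$ is the finite sum $\sum_{\gamma,j}(P_{\gamma j}b)_j$, and $\phi(P_{\gamma j}b)=P_{\gamma j}\phi(b)$.

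For $x,y\in V_\gamma(B)$, unitarity of $u^\gamma$ shows that $xy^*=\sum_jx_jy_j^*$ is invariant. If the action is ergodic, $xy^*$ is therefore a scalar. This defines an inner product on $V_\gamma(B)$, and
$$xx^*=\|x\|^2\,1. \tag{1}$$
So the norm of a row is determined algebraically. In particular, equivariant \*-isomorphisms between the regular algebras of ergodic actions preserve the norms of rows.

**Lemma 2** (Boca [Bo]). *For each $\gamma$ there is $N_\gamma<\infty$ such that $m_\gamma(B)\le N_\gamma$ for every ergodic action $B$.*

It follows that $\dim\mathcal B\le\max(\aleph_0,|\widehat G|)$ for every ergodic action, so $X$ is a set.

## 3. Two lemmas on ultraproducts

Let $\beta I$ be the compact Hausdorff space of ultrafilters on a set $I$. It contains $I$ as the set of principal ultrafilters. Its continuous functions are exactly the functions $p\mapsto\lim_pf(i)$ with $f\in\ell^\infty(I)$.

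Let $(D_i,\sigma_i)_{i\in I}$ be ergodic actions. For each $\gamma$, regard a bounded family $(x(i))_{i\in I}$ with $x(i)\in V_\gamma(D_i)$ as a row vector over $\prod_iD_i$. Let $\mathcal D$ be the span of the entries of all such families, and let $D$ be its norm closure.

The space $\mathcal D$ is a unital \*-algebra, because the scalar matrices in (W1) do not depend on $i$. The map $\sigma=(\sigma_i)_i$ sends $\mathcal D$, and hence $D$, into $D\otimes A\subseteq\prod_i(D_i\otimes A)$. Thus $\sigma$ is a coaction on $D$. Its rows are exactly the bounded families above, and its invariant elements form $\ell^\infty(I)$.

For $p\in\beta I$, the *ultraproduct* $D_p$ is the quotient of $D$ by the null ideal of the C\*-seminorm $b\mapsto\lim_p\|b(i)\|$. By uniqueness of the C\*-norm, the quotient map $\pi_p$ satisfies
$$\|\pi_p(b)\|=\lim_p\|b(i)\|. \tag{2}$$
For the principal ultrafilter at $i$ we recover $D_i$, since evaluation $D\to D_i$ has closed range containing the dense subalgebra $\mathcal D_i$.

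**Lemma 3.** *The coaction $\sigma$ induces an ergodic action on each $D_p$. With section algebra $D$, these actions form a continuous field over $\beta I$. Its multiplicities are continuous, and are given by*
$$m_\gamma(D_p)=\lim_pm_\gamma(D_i). \tag{3}$$

*Proof.* Suppose $\pi_p(b)=0$, and let $\epsilon>0$. The indicator function $e$ of $\{i:\|b(i)\|<\epsilon\}$ is an invariant element of $D$ with $\pi_p(e)=1$. Hence
$$\|(\pi_p\otimes\mathrm{id})\sigma(b)\|=\|(\pi_p\otimes\mathrm{id})\sigma(eb)\|\le\|eb\|\le\epsilon .$$
So $\sigma$ descends to a unital coaction on $D_p$. It is an action by Lemma 1, since $\pi_p(\mathcal D)$ is dense and consists of regular elements.

Fix $\gamma$. By Lemma 2, $m_\gamma(D_i)$ has a constant finite value $m$ on some $S\in p$. For $i\in S$, choose an orthonormal basis $y^1(i),\dots,y^m(i)$ of $V_\gamma(D_i)$. Put $y^k(i)=0$ for $i\notin S$. Then $\pi_p(y^k)\pi_p(y^l)^*=\delta_{kl}1$, so the rows $\pi_p(y^k)$ are linearly independent.

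They also span $V_\gamma(D_p)$. By (R1), every $\gamma$-row of $D_p$ is $\pi_p(x)$ for some $x\in V_\gamma(D)$. On $S$ we have $x(i)=\sum_kc_k(i)y^k(i)$ with $|c_k(i)|\le\|x\|$. Therefore
$$\pi_p(x)=\sum_k\Big(\lim_pc_k(i)\Big)\pi_p(y^k).$$
This proves (3), and hence continuity of the multiplicities. For the trivial representation, (3) says that $D_p$ is ergodic.

Finally, regard $b\in D$ as the section $p\mapsto\pi_p(b)$. The three field axioms hold because each $\pi_p$ is onto and equivariant, $D$ contains $\ell^\infty(I)=C(\beta I)$, and $\sigma(D)\subseteq D\otimes A$. The field is continuous by (2). ∎

**Lemma 4.** *Let $(B_s)_{s\in T}$ be a semi-continuous field of ergodic actions. Suppose that $t_i\to t$ in $T$ along an ultrafilter $p$ on $I$, and let $D_i$ be ergodic actions with $D_i\sim B_{t_i}$. Then*
$$B_t\sim D_p\quad\Longleftrightarrow\quad m_\gamma(B_t)=\lim_pm_\gamma(B_{t_i})\ \text{ for all }\gamma .$$

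*Proof.* Equivalent actions have equal multiplicities, so the forward implication follows from (3).

For the converse, let $B$ be the section algebra. We first show that $s\mapsto\|x(s)\|$ is continuous at $t$ for every row $x$ of $B$, using a trick from [Li, Lemma 5.6]. Put $b=xx^*$ and $g(s)=\|x(s)\|^2$, so that $b(s)=g(s)1$ by (1). Choose $f\in C_0(T)$ equal to $\|b\|$ near $t$. For $s$ near $t$,
$$g(s)=\|b(s)\|,\qquad \|b\|-g(s)=\|(f1-b)(s)\|.$$
These two functions are both upper, or both lower, semi-continuous. Hence $g$ is continuous at $t$.

Choose equivariant \*-isomorphisms $\theta_i:\mathcal B_{t_i}\to\mathcal D_i$. They preserve the norms of rows, so $(\theta_i(x(t_i)))_i$ is a row of $D$ whenever $x$ is a row of $B$. We therefore have an equivariant \*-homomorphism
$$\phi:\mathcal B\to\mathcal D_p,\qquad \phi(b)=\pi_p\big((\theta_i(b(t_i)))_i\big).$$
For every row $x$ of $B$, applying (2) to $\phi(xx^*)$ gives
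$$\|\phi(x)\|=\lim_p\|x(t_i)\|=\|x(t)\|.$$
By (R2), $\phi$ has the same kernel as the evaluation $\mathcal B\to\mathcal B_t$. That evaluation is onto by (R1). So $\phi$ induces an injective equivariant \*-homomorphism $\mathcal B_t\to\mathcal D_p$.

This map embeds $V_\gamma(B_t)$ in $V_\gamma(D_p)$ for each $\gamma$. By hypothesis and (3), the two spaces have the same finite dimension. Hence every row of $D_p$ lies in the image, and the map is onto. ∎

## 4. Proof of the theorem

Choose one representative of each class in $X$, and apply Lemma 3 to this family. We obtain a continuous field $(E_k)_{k\in K}$ with continuous multiplicities over $K=\beta X$, the space of ultrafilters on the set $X$. The map
$$q:K\to X,\qquad q(k)=[E_k],$$
is onto, since it is the identity on $X\subseteq K$. **Give $X$ the quotient topology.**

Let $(D_i)_{i\in I}$ be any family of ergodic actions and $p$ any ultrafilter on $I$. Lemma 4, applied to the field $(E_k)$, gives
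$$q\big(\lim_pk_i\big)=[D_p]\qquad\text{whenever }k_i\in K\text{ and }q(k_i)=[D_i]\text{ for all }i. \tag{4}$$

**$X$ is compact Hausdorff.** The quotient of a compact Hausdorff space by an equivalence relation with closed graph is compact Hausdorff [Bou, Chapter I, §10.4]. So it suffices to show that
$$R=\{(k,k')\in K\times K:q(k)=q(k')\}$$
is closed. A point $(k,k')$ of its closure is the limit of a family $(k_i,k_i')$ in $R$ along some ultrafilter $p$. Take $D_i=E_{k_i}$ and apply (4) twice. This gives $q(k)=[D_p]=q(k')$.

**Proof of (c).** Choose $k_i$ with $q(k_i)=[D_i]$. By continuity of $q$ and (4),
$$\lim_p[D_i]=q\big(\lim_pk_i\big)=[D_p].$$

**Proof of (a).** A map on $T$ is continuous at $t$ if and only if it converges to its value at $t$ along every ultrafilter on $T$ that converges to $t$. Let $p$ be such an ultrafilter. Apply (c) and Lemma 4 with $I=T$, $t_s=s$ and $D_s=B_s$. They give
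$$\lim_p[B_s]=[B_t]\quad\Longleftrightarrow\quad\lim_pm_\gamma(B_s)=m_\gamma(B_t)\ \text{ for all }\gamma .$$
This proves both directions of (a).

**Proof of (b).** Our topology has the stated property by (a). Let $\tau$ be any Hausdorff topology with that property. Applying the property to the field $(E_k)$ shows that $q:K\to(X,\tau)$ is continuous. Hence the identity from the quotient space $X$ to $(X,\tau)$ is continuous. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.

**Proof of (d).** Co-amenability is equivalent to $h$ being faithful on $A$ and the counit $\varepsilon$, given by $\varepsilon(u^\gamma_{jk})=\delta_{jk}$, being bounded [BMT, Theorems 2.2 and 3.6].

Let $(B,\sigma)$ be ergodic. The element $(\mathrm{id}\otimes h)\sigma(b)$ is invariant, so it equals $\omega(b)1$ for a state $\omega$ on $B$. We check, as in [Li, Lemma 3.1], that $\omega$ is faithful. The identity $(\mathrm{id}\otimes\varepsilon)\sigma=\mathrm{id}$ holds on entries of rows, hence on $B$, so $\sigma$ is injective. Slicing a spatial tensor product by the faithful state $h$ is faithful. Thus $\omega$ is faithful.

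Consequently, the spectral measure of $b^*b$ with respect to $\omega$ has the whole spectrum of $b^*b$ as its support. Therefore
$$\|b\|=\lim_{n\to\infty}\omega\big((b^*b)^n\big)^{1/(2n)}.$$
An equivariant \*-isomorphism of regular algebras preserves $\omega$, so by this formula it is isometric. It extends by continuity to an equivariant isomorphism of the C\*-algebras. ∎

## Appendix. Proofs of the two standard lemmas

**Proof of Lemma 1.** Define
$$(P_{\gamma j}b)_k=(\mathrm{id}\otimes\rho^\gamma_{kj})\sigma(b).$$
The identity
$$(\mathrm{id}\otimes\rho^\gamma_{kj})\Phi(a)=\sum_l\rho^\gamma_{lj}(a)\,u^\gamma_{lk}$$
holds on the basis of $\mathcal A$, hence on $A$. Together with $(\sigma\otimes\mathrm{id})\sigma=(\mathrm{id}\otimes\Phi)\sigma$, it shows that $P_{\gamma j}b$ is a $\gamma$-row. The formula for $P_{\gamma j}(x_k)$ and compatibility with equivariant maps follow directly from the definition.

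If $\sigma$ is an action, the elements $(\mathrm{id}\otimes h)(\sigma(b)(1\otimes a))$, with $b\in B$ and $a\in\mathcal A$, span a dense subspace of $(\mathrm{id}\otimes h)(B\otimes A)=B$. By (W2) they lie in $\mathcal B$.

Conversely, for every $\gamma$-row $x$, unitarity gives
$$x_k\otimes1=\sum_j\sigma(x_j)\big(1\otimes(u^\gamma_{kj})^*\big).$$
So the span of $\sigma(B)(1\otimes A)$ contains $b\otimes a$ for all $b\in\mathcal B$ and $a\in A$. It is dense if $\mathcal B$ is dense. ∎

**Proof of Lemma 2.** Put $d=d_\gamma$. By (W1), choose an invertible scalar matrix $F$ with $\overline{u^\gamma}F=Fu^{\bar\gamma}$, and put $\kappa=\|F\|\,\|F^{-1}\|$.

Let $x\in V_\gamma(B)$ have norm one, and put $\bar x=(x_1^*,\dots,x_d^*)$. Then $\|\bar x\|^2\ge\max_j\|x_j\|^2\ge1/d$. Since $\bar xF$ is a $\bar\gamma$-row, (1) gives
$$\sum_jx_j^*x_j=\bar x\bar x^*\ \ge\ \frac{(\bar xF)(\bar xF)^*}{\|F\|^2}=\frac{\|\bar xF\|^2}{\|F\|^2}\,1\ \ge\ \frac1{d\kappa^2}\,1.$$

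Now stack $m$ orthonormal $\gamma$-rows into an $m\times d$ matrix $W$ over $B$. Then $WW^*=1$, so $W^*W\le1$. The sum of the diagonal entries of $W^*W$ is thus at most $d$. By the last display it is at least $m/(d\kappa^2)$. Hence $m\le d^2\kappa^2$. ∎
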